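\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm,bottom=30mm,left=35mm,right=35mm]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Nota}[Lemma]{Notation}
\newtheorem{Rem}[Lemma]{Remark}
\DeclareMathOperator{\ord}{ord}
\newcommand{\mbb}{\mathbb}
\newcommand{\ul}{\underline}
\newcommand{\GO}{\mathcal{O}}
\begin{document}

\title{Kuroda's counterexample to Hilbert's 14th problem and its geometric realisations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be one of S. Kuroda's counterexamples to Hilbert's 14th problem in four variables, over a field $K$ of characteristic $0$. S. Krug showed that $R$ is the ring of regular functions of an explicit smooth quasiprojective variety and, if $K=\mbb{R}$, the ring of bounded polynomials on a basic open subset of $\mbb{R}^3$. We give a short proof, which also establishes that $R$ is not finitely generated. The subset of $\mbb{R}^3$ is defined by a single inequality, and the variety is open in a weighted blowup of $\mbb{P}^3_K$ at three points.
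\end{abstract}

This article gives a new proof of the main result of S. Krug's article \cite{Kr}. For $S\subseteq\mbb{R}^n$ let $B(S)$ be the $\mbb{R}$-algebra of polynomials that are bounded on $S$. D. Plaumann and C. Scheiderer \cite{PS1} proved that $B(S)$ is finitely generated (f.g.) if $S$ is open and semialgebraic and $n\le 2$. Krug showed that this fails for $n=3$, using a family of counterexamples to Hilbert's 14th problem due to S. Kuroda \cite{Ku1}. For every member $R$ of the family, over every field $K$ of characteristic $0$, the full statement is the following.

\begin{enumerate}
\item $R$ is not f.g. over $K$ (Proposition \ref{nfg}).
\item If $K=\mbb{R}$, then $R=B(S)$ for an explicit basic open set $S\subset\mbb{R}^3$ (Proposition \ref{semi}).
\item $R=\GO(U)$ for an explicit smooth open subvariety $U$ of a blowup $X$ of $\mbb{P}^3_K$. If $K=\mbb{R}$, then $X$ is a completion of $\mbb{A}^3_{\mbb{R}}$ compatible with $S$ (Proposition \ref{quasi}).
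\end{enumerate}

In \cite{Kr} the first part is quoted from Kuroda. The second is obtained by projecting a set from $\mbb{R}^4$ and comparing the image with a set given by six inequalities. The third requires following the poles of a polynomial through chains of blowups prescribed by Euclid's algorithm. P. K. Sharma \cite{Sh} simplified Kuroda's proof of the first part, but retained its central step, a cancellation argument for a polynomial with lexicographically extremal support. P. Mondal and T. Netzer \cite{MN} found other subsets of $\mbb{R}^3$ with $B(S)$ not f.g., by cancelling terms along Newton polygons and by the theory of key forms. Their examples do not concern Kuroda's algebras.

We prove all three parts without using any result of these articles. The starting point is that $R=R_1\cap R_2\cap R_3$, where each $R_i$ is spanned by monomials in its own linear coordinates on $\mbb{A}^3$. Each $R_i$ is closed under integration in the direction $(1,1,1)$. Kuroda's numerical hypothesis lets us match the three constants of integration by the Chinese remainder theorem, and this replaces the cancellation argument. For the other two parts the $R_i$ can be treated separately: each needs one tube in $\mbb{R}^3$ and one weighted blowup.

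Several ingredients are known. The description of $R$ is equivalent to a lemma in \cite[Section 4]{Kr}, where it serves only for the third part. The plan for the first part is that of P. Roberts \cite{Ro} and Kuroda: exclude the pure powers of one variable, then produce all its powers with a fixed coefficient. We choose that coefficient as in \cite[Lemma 3.1]{Sh}. Infinite chains of antiderivatives are the ``cables'' of \cite{FK}. The closest precedent for our Lemma \ref{int} is \cite[Section 2]{Ku2}, where Kuroda builds such chains in different examples, adjusting each constant of integration with respect to a single valuation. Lemma \ref{tube} is the usual argument for ``tentacles'', cf. \cite[Prop. 2.2]{MN} and \cite{PS2}; the latter also constructs compatible completions by toric methods.

\section{Preliminaries}

\begin{Def}\label{def}
(i) A subset of $\mbb{R}^3$ is \emph{basic open} if it is the set of solutions of finitely many strict polynomial inequalities.

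(ii) (\cite{PS1}) Let $X$ be a complete $\mbb{R}$-variety containing $\mbb{A}^3_{\mbb{R}}$ as a dense open subset. Let $S\subset\mbb{R}^3$ be semialgebraic, with euclidean closure $\overline S$ in $X(\mbb{R})$. Then $X$ is a completion \emph{compatible with $S$} if each irreducible component $Z$ of $X\smallsetminus\mbb{A}^3_{\mbb{R}}$ has two properties: its local ring $\GO_{X,Z}$ is a discrete valuation ring, and $\overline S\cap Z$ is empty or Zariski-dense in $Z$.
\end{Def}

\begin{Nota}
$K$ is a field of characteristic $0$ with algebraic closure $\overline K$. An underlined letter stands for a tuple of variables, and a \emph{form} is a homogeneous polynomial. The triple $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$, so $i$ determines $j$ and $k$.
\end{Nota}

\section{Kuroda's algebras}

Fix integers $\gamma\ge1$, $\delta_{i,l}\ge1$ and $\delta_{i,4}\ge0$, where $1\le i,l\le3$. In $K(x_1,\dots,x_4)$ put
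\[
y_i:=x_i^{-\delta_{i,i}}x_j^{\delta_{i,j}}x_k^{\delta_{i,k}}x_4^{\delta_{i,4}},\qquad
y_4:=x_4^{\gamma},\qquad \Pi_i:=y_i-y_4 .
\]
Set $d_i:=\min\{\delta_{j,i},\delta_{k,i}\}$ and $s_i:=\delta_{i,i}/(\delta_{i,i}+d_i)$. Kuroda's family consists of the algebras $R:=K[\ul x]\cap K(\ul\Pi)$ for which
\begin{equation}\label{hyp}
s_1+s_2+s_3<1 .
\end{equation}
We assume (\ref{hyp}) throughout.

\begin{Lemma}\label{poly}
Each of the tuples $\ul y$ and $\ul\Pi$ is algebraically independent, and $R\subseteq K[\ul\Pi]$.
\end{Lemma}

\textbf{Proof:} The inequality $s_2+s_3<1$ means $\delta_{2,2}\delta_{3,3}<d_2d_3$, so $\delta_{2,2}\delta_{3,3}<\delta_{2,3}\delta_{3,2}$. In the determinant of the exponent matrix of $\ul y$, the only negative term $-\gamma\delta_{1,1}\delta_{2,2}\delta_{3,3}$ is therefore outweighed by the term $\gamma\delta_{1,1}\delta_{2,3}\delta_{3,2}$. As the determinant is nonzero, $\ul y$ maps the torus $(\overline K{}^*)^4$ onto itself. Hence $\ul\Pi$ maps this torus onto $\overline K{}^3$, and both tuples are algebraically independent.

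Write $f\in R$ as $F/G$ with $F,G\in K[\ul\Pi]$ coprime. Since $F=fG$ on the torus, $F$ vanishes at every zero of $G$ in $\overline K{}^3$. By the Nullstellensatz $G$ divides a power of $F$, so $G$ is constant. \hfill$\square$

From now on degrees refer to the variables $\ul\Pi$. For each $i$ we have linear coordinates
\[
u_i:=\Pi_j-\Pi_k,\qquad v_i:=\Pi_k-\Pi_i=u_j,\qquad t_i:=\Pi_j .
\]
Write $\delta_{i,i}/d_i=p_i/q_i$ with $p_i,q_i$ positive and coprime, and give the monomial $u_i^av_i^bt_i^c$ the \emph{weight} $q_ia-p_ib$. For $f\in K[\ul\Pi]$ let $w_i(f)$ be the least weight of a monomial of $f$ in these coordinates, with $w_i(0)=\infty$. We obtain graded subalgebras
\begin{equation}\label{Ri}
R_i:=\{f\mid w_i(f)\ge0\}=\operatorname{span}_K\{u_i^av_i^bt_i^c\mid a\ge s_i(a+b)\}.
\end{equation}

\begin{Lemma}\label{three}
$R=R_1\cap R_2\cap R_3$.
\end{Lemma}

\textbf{Proof:} In $u_i=y_j-y_k$, $v_i=y_k-y_i$ and $t_i=y_j-y_4$, the least exponents of $x_i$ are $d_i$, $-\delta_{i,i}$ and $0$. The parts having these exponents are $y_j$, $-y_k$ or $y_j-y_k$ in the first case, $-y_i$ in the second, and $-y_4$ in the third. These three parts are algebraically independent, so the lowest parts of the monomials of a nonzero $f\in K[u_i,v_i,t_i]$ cannot cancel. Thus the least exponent of $x_i$ in $f$ is $(d_i/q_i)\,w_i(f)$. Negative powers of $x_4$ never occur, and the claim follows from Lemma \ref{poly}. \hfill$\square$

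\textbf{Why $R$ is not finitely generated:} Let $I:=(u_1,u_2,u_3)\subset K[\ul\Pi]$ be the ideal of the line $\Pi_1=\Pi_2=\Pi_3$. We will see that all nonconstant forms in $R$ vanish on this line. If $R$ were f.g., their order of vanishing would have to grow with the degree. But integration along the line raises the degree and does not raise the order.

Put
\[
D:=\frac{\partial}{\partial\Pi_1}+\frac{\partial}{\partial\Pi_2}+\frac{\partial}{\partial\Pi_3}.
\]
In the coordinates $(u_i,v_i,t_i)$ this is $\partial/\partial t_i$, so its kernel is $W:=K[u_i,v_i]$ for each $i$. Let $W_n$ be the space of forms of degree $n$ in $W$. Using (\ref{hyp}), fix an integer $m\ge3/(1-s_1-s_2-s_3)$.

\begin{Lemma}\label{int}
Let $n\ge m$. Then $R\cap W_n\neq0$, and every form $f\in R$ of degree $n-1$ equals $DF$ for some form $F\in R$ of degree $n$.
\end{Lemma}

\textbf{Proof:} Put $e_i:=\lceil s_in\rceil$. Then $e:=e_1+e_2+e_3\le n$ by the choice of $m$. By (\ref{Ri}), $R_i\cap W_n=u_i^{e_i}W_{n-e_i}$, which has codimension $e_i$ in $W_n$. Since the $u_i$ are pairwise coprime, the map
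\[
W_n\longrightarrow\bigoplus_{i=1}^3W_n/(R_i\cap W_n)
\]
has kernel $R\cap W_n=u_1^{e_1}u_2^{e_2}u_3^{e_3}W_{n-e}\ne0$. This kernel has codimension $e$, so the map is surjective.

Integrate $f$ termwise with respect to $t_i$. The condition in (\ref{Ri}) does not involve $c$, so we get a form $F_i\in R_i$ of degree $n$ with $DF_i=f$. The differences $F_i-F_1$ lie in $W_n$. By surjectivity there is a $G\in W_n$ with $G-(F_i-F_1)\in R_i$ for all $i$. Then $F:=F_1+G$ lies in every $R_i$, and $DF=f$. \hfill$\square$

\begin{Prop}\label{nfg}
$R$ is not f.g. over $K$.
\end{Prop}

\textbf{Proof:} Let $f\in R$ be a form of degree $n>0$. Among $u_i,v_i,t_i$ only $v_i$ involves $\Pi_i$, and a monomial in (\ref{Ri}) that contains $v_i$ also contains $u_i$. Hence $u_i$ divides $\partial f/\partial\Pi_i$, and Euler's identity $nf=\sum_i\Pi_i\,\partial f/\partial\Pi_i$ gives $f\in I$.

Suppose that the graded algebra $R$ is f.g., say by forms of positive degrees at most $N$. Then every form in $R$ of degree $n>mN$ lies in $I^{m+1}$. By Lemma \ref{int} there are nonzero forms $f_m,f_{m+1},\ldots\in R$ with $\deg f_n=n$ and $Df_{n+1}=f_n$. Since $Du_i=0$, the derivation $D$ preserves $I^{m+1}$. Taking $n>mN$ we find $f_m=D^{n-m}f_n\in I^{m+1}$, which is impossible for a nonzero form of degree $m$. \hfill$\square$

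\section{Realising $R$ by a semialgebraic set}

Let $K=\mbb{R}$, and regard $\ul\Pi$ as the coordinates of $\mbb{R}^3$. Put $h_i:=u_i^{p_i}v_i^{q_i}$. When $i$ is fixed we drop it from $u_i,v_i,t_i,h_i,p_i,q_i$.

\begin{Def}
A set $T\subset\mbb{R}^3$ is an \emph{$i$-tube} if:

(T1) $u$, $t$ and $h$ are bounded on $T$.

(T2) For each $(\xi,\eta)$ in some nonempty open set $\Omega\subset\mbb{R}^2$, the point $(u,v,t)=(\xi\tau^{-q},\tau^{p},\eta)$ lies in $T$ for all large $\tau$.
\end{Def}

\begin{Lemma}\label{tube}
If $T$ is an $i$-tube, then $B(T)=R_i$.
\end{Lemma}

\textbf{Proof:} If $qa\ge pb$, then $(u^av^bt^c)^q=h^bu^{qa-pb}t^{qc}$ is bounded on $T$. So $R_i\subseteq B(T)$. Conversely, on the curves of (T2) a polynomial $f=\sum\lambda_{abc}u^av^bt^c$ takes the values
\[
\sum_{l\in\mbb{Z}}\ \tau^{l}\sum_{pb-qa=l}\lambda_{abc}\,\xi^a\eta^c .
\]
If $f\in B(T)$, the inner sums with $l>0$ vanish on $\Omega$, hence identically. As $l$ and $a$ determine $b$, we get $\lambda_{abc}=0$ whenever $pb>qa$. \hfill$\square$

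\begin{Prop}\label{semi}
Put $g_i:=1+v_i^2\,(h_i^2+t_i^2-1)$. The basic open set
\[
S:=\{g_1g_2g_3<0\}\subset\mbb{R}^3
\]
is the union of the sets $T_i:=\{g_i<0\}$, and $T_i$ is an $i$-tube. Hence $B(S)=R$, and $B(S)$ is not f.g.
\end{Prop}

\textbf{Proof:} Where $g_i\le0$ we have $h_i^2+t_i^2<1$ and $|v_i|\ge1$, and therefore $|u_i|<1\le|v_i|=|u_j|$. This gives (T1). It also shows that $g_i\le0$ and $g_j\le0$ exclude each other, since the latter forces $|u_j|<1$. So the three sets $\{g_i\le0\}$ are pairwise disjoint, and $S=T_1\cup T_2\cup T_3$.

On the curves of (T2) we have $g_i=1+\tau^{2p}(\xi^{2p}+\eta^2-1)$, so (T2) holds with $\Omega=\{\xi^{2p}+\eta^2<1\}$. Lemmas \ref{tube} and \ref{three} now give $B(S)=\bigcap_iB(T_i)=R$. \hfill$\square$

\textbf{Concrete example:} If $\delta_{i,i}=1$ and $d_i=3$ for all $i$, then $s_i=\frac14$ and
\[
g_1=1+(\Pi_3-\Pi_1)^2\bigl((\Pi_2-\Pi_3)^2(\Pi_3-\Pi_1)^6+\Pi_2^2-1\bigr).
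\]
Permuting the variables cyclically gives $g_2$ and $g_3$.

\begin{Rem}\label{krug}
Lemma \ref{tube} also applies to Krug's basic open set $\widetilde S$, which is given by
\[
(\Pi_i^{2d_i}-1)\,u_i^{2\delta_{i,i}}<1,\qquad(\Pi_i^2-1)\bigl((\Pi_j+\Pi_k)^2-4\bigr)<4\qquad(i=1,2,3).
\]
On $\widetilde S\cap\{|\Pi_i|>2\}$ the $i$-th pair of inequalities bounds $u$, $\Pi_j+\Pi_k$ and $u^p\Pi_i^q$. It thus bounds $t$, $v/\Pi_i$ and $h$, which is (T1). On a curve of (T2) with $|\xi|,|\eta|<1$ we have $\Pi_j,\Pi_k\to\eta$ and $|\Pi_i|\to\infty$. The first left hand side tends to $\xi^{2\delta_{i,i}}<1$, and the other five are eventually $\le0$. So $\widetilde S$ is the union of a bounded set and one $i$-tube for each $i$, and $B(\widetilde S)=R$.
\end{Rem}

\section{Realising $R$ by a quasiprojective variety}

Let $K$ again be any field of characteristic $0$, and keep the notation $h=u^pv^q$.

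\textbf{Construction of $X$ and $U$:} Embed $\mbb{A}^3_K=\operatorname{Spec}K[\ul\Pi]$ in $\mbb{P}^3_K$. Let $H$ be the plane at infinity, and let $o_i\in H$ be the point at infinity of the $\Pi_i$-axis $\{u=t=0\}$. The functions
\[
z:=1/v,\qquad\alpha:=t/v,\qquad\beta:=u/v
\]
are affine coordinates centred at $o_i$, in which $H=\{z=0\}$. Put $r:=p+q$. Blow up the ideal sheaf that has stalk $(z^r,\alpha^r,\beta^p)$ at each $o_i$ and is trivial elsewhere, and let $X$ be the normalisation.\footnote{This is the weighted blowup with weights $(p,p,p+q)$ at each $o_i$. Unlike the completion in \cite{Kr} it has singular points, which Definition \ref{def} (ii) permits.} Then $X$ is normal and projective, and
\[
X\smallsetminus\mbb{A}^3_K=\widehat H\cup E_1\cup E_2\cup E_3,
\]
where $\widehat H$ is the strict transform of $H$ and $E_i$ is the reduced fibre over $o_i$. Let $U$ be the smooth locus of $X\smallsetminus\widehat H$. By construction
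\[
\varphi_i:=(z^r:\alpha^r:\beta^p)=(1:t^r:h)
\]
is a morphism from a neighbourhood of $E_i$ in $X$ to $\mbb{P}^2_K$.

\begin{Lemma}\label{div}
$E_i$ is a prime divisor, and on $K[\ul\Pi]$ the order of vanishing along $E_i$ is a positive multiple of $w_i$.
\end{Lemma}

\textbf{Proof:} Let $E$ be a component of $E_i$. It is a surface, because $E_i$ is the support of a Cartier divisor. Before normalisation $\varphi_i$ embeds the fibre over $o_i$ in $\mbb{P}^2_K$, and normalisation is finite. So $\varphi_i$ is finite on $E$ and maps it onto $\mbb{P}^2_K$. Hence $t$ and $h$ are units of $\GO_{X,E}$ whose residues are algebraically independent over $K$.

Since $z$ vanishes on $E$, we have $\ord_Ev=-\lambda p$ with $\lambda>0$, and $\ord_Eh=0$ gives $\ord_Eu=\lambda q$. As $p$ and $q$ are coprime, a nonzero polynomial whose terms all have weight $l$ is a monomial of weight $l$ times a nonzero Laurent polynomial in $t,h$. It therefore has order $\lambda l$. It follows that $\ord_E=\lambda w_i$ on $K[\ul\Pi]$. This determines the valuation ring $\GO_{X,E}$, and with it $E$. So $E=E_i$. \hfill$\square$

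\begin{Prop}\label{quasi}
(i) The smooth quasiprojective variety $U$ satisfies $\GO(U)=R$.

(ii) For $K=\mbb{R}$, the completion $X$ is compatible with $S$ and with $\widetilde S$. The closure of either set misses $\widehat H$ and meets each $E_i$ in a Zariski-dense subset.
\end{Prop}

\textbf{Proof:} (i): Since $X$ is normal, $U$ is the union of $\mbb{A}^3_K$ and dense open subsets of the three $E_i$. So $\GO(U)$ consists of the polynomials having no pole along any $E_i$. By Lemmas \ref{div} and \ref{three} this is $R$.

(ii): The boundary components are prime divisors on a normal variety, so their local rings are discrete valuation rings. We use only that $S$ is, apart from a bounded set, a union of one $i$-tube for each $i$. By Remark \ref{krug} the argument then covers $\widetilde S$ too.

A point $P\in\overline S\smallsetminus\mbb{R}^3$ is the limit of a sequence in one of the tubes, say the $i$-th. Along this sequence $u,t,h$ are bounded and $|v|\to\infty$. Hence $P\in E_i$, and the first coordinate of $\varphi_i(P)$ is nonzero. That coordinate vanishes on $\widehat H$, so $P\notin\widehat H$.

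Finally, as $X(\mbb{R})$ is compact, each curve of (T2) accumulates for $\tau\to\infty$ at a point of $\overline S\cap E_i$. Along the curve $\varphi_i$ has the constant value $(1:\eta^r:\xi^p)$. These values, for $(\xi,\eta)\in\Omega$, are Zariski-dense in $\mbb{P}^2_{\mbb{R}}$. So the Zariski closure of $\overline S\cap E_i$ has dimension $2$ and equals $E_i$. \hfill$\square$

\end{document}
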